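\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Fuglede's conjecture in cyclic groups of arbitrary order for sets whose cardinality has a large prime factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuglede's conjecture on the real line is equivalent to the same conjecture in all the cyclic groups $\Z_N$. The known cases restrict the factorization of $N$. We allow every $N$ and restrict the cardinality of the set instead. We prove that the spectral-to-tiling implication, in its universal form, passes from cardinality $k$ to cardinality $kp$ for every prime $p>2k^{\omega(2k)}$, where $\omega$ counts distinct prime divisors. It follows that spectral sets of integers tile for a family of cardinalities with arbitrarily many prime factors. For each fixed $s$, this family contains almost all integers with $s$ prime factors. The proof rests on a divisibility relation between the residue classes of a spectral set and those of its spectrum.
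\end{abstract}

\section{Introduction}
Let $\Omega\subseteq\R^d$ be a bounded set of positive measure. We call $\Omega$ \emph{spectral} if $L^2(\Omega)$ has an orthogonal basis of the form $\{e^{2\pi i\langle\lambda,x\rangle}\}_{\lambda\in\Lambda}$, and we then call $\Lambda$ a \emph{spectrum} of $\Omega$. We call $\Omega$ a \emph{tile} if some family of its translates covers almost every point of $\R^d$ exactly once. The following conjecture is due to Fuglede \cite{F74}.

\begin{conjecture}
The spectral subsets of $\R^d$ are exactly the tiles of $\R^d$.
\end{conjecture}

The first counterexample was found by Tao \cite{T04}. Both implications are now known to fail for $d\ge3$ \cite{FMM06,KM06a,KM06b} and, by a recent preprint of Zhang \cite{Z26}, for $d=2$. On the other hand, the conjecture is true for convex bodies \cite{LM22}.

In dimension one the problem is arithmetic. The reductions of Dutkay and Lai \cite{DL14} and the rationality theorem of Fu and Song \cite{FS26} show that each implication holds in $\R$ if and only if it holds in $\Z_N$ for all $N$. The implication ``Tile $\Rightarrow$ Spectral'' follows from the Coven--Meyerowitz conditions (T1) and (T2) \cite{CM99,L02}, and a proof that all integer tiles satisfy them is given in the preprint \cite{P26}. The implication ``Spectral $\Rightarrow$ Tile'' has been proved for $N=p^a$ \cite{L02}, for $N=p^aq$ \cite{MK17} and for $N=p^aqr$ \cite{Z22}, where $p,q,r$ are distinct primes. Recent preprints add all square-free $N$ (Tan and Zhang \cite{TZ26}) and all $N=p^aq^b$ (Song and Wang \cite{SW26}, Fan and Kiss \cite{FK26}). There are also results for groups in which one prime factor of $N$ is larger than the rest of $N$; see Somlai \cite{S26} and the earlier work of Fallon, Kiss, Mayeli and Somlai described in \cite{TZ26}.

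All these theorems assume something about $N$. For a spectral set of integers, however, $N$ is the denominator of an unknown spectrum, and the quantity that one is given is the cardinality of the set. For arbitrary $N$, the results that we have found in the literature concern sets with few elements; see \cite{DH15} for sets with at most five. In this paper we treat cardinalities with any number of prime factors, with no assumption on $N$.

Let $\omega(m)$ be the number of distinct primes dividing $m$, and put
\[L(k)=2k^{\omega(2k)}.\]

\begin{theorem}\label{mainthm}
Let $n=n_0p_1\cdots p_s$, where $n_0=2^aq^b$ for an odd prime $q$ and integers $a,b\ge0$, and where $p_1,\dots,p_s$ are primes with
\[p_i>L(n_0p_1\cdots p_{i-1})\qquad(1\le i\le s).\]
Then, for every $N$, every spectral subset of $\Z_N$ with $n$ elements tiles $\Z_N$.
\end{theorem}

For example, the theorem applies to $n=6p$ for every prime $p>72$. Together with \cite{L02,P26}, it gives both directions of Fuglede's conjecture for sets with $n$ elements. The case $s=0$ only starts an induction: it comes from the two-prime theorem of \cite{FK26,SW26} once the odd primes not dividing $n$ have been removed from $N$. Our contribution is the inductive step, which is valid for every $k$. It uses the universal form of the conjecture introduced by Dutkay and Jorgensen \cite{DJ13}. Write $U(n,N)$ for the following statement.
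\begin{quote}
For every $B\subseteq\Z_N$ with $|B|=n$, all the sets $A\subseteq\Z_N$ that have $B$ as a spectrum tile $\Z_N$ with one common tiling complement.
\end{quote}

\begin{theorem}\label{stepthm}
Let $k,N$ be positive integers and let $p>L(k)$ be a prime.
\begin{enumerate}
\item[(1)] If $A\subseteq\Z_N$ is spectral and $|A|=kp$, then there is $m\ge1$ such that $p^m\mid N$ and $\sum_{a\in A}e^{2\pi ia/p^m}=0$.
\item[(2)] If $U(k,M)$ holds for all $M\mid N$, then $U(kp,N)$ holds.
\end{enumerate}
\end{theorem}

Part (1) is unconditional, and says that $A$ satisfies (T1) at the prime $p$. Even its consequence $p\mid N$ is special to cyclic groups, since Tao's counterexample has six elements and lies in $\Z_3^5$. The hypothesis in part (2) cannot be omitted (Remark~\ref{rem:converse}).

Every spectrum of a bounded set of measure one in $\R$ has an integer period \cite{IK13}. Our results settle the spectral-to-tiling implication on the line for the periods listed above.

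\begin{corollary}\label{cor:line}
Let $n$ be as in Theorem~\ref{mainthm}.
\begin{enumerate}
\item[(1)] Every spectral set $A\subseteq\Z$ with $|A|=n$ tiles $\Z$.
\item[(2)] Let $\Omega\subseteq\R$ be a bounded set of measure one. If $\Omega$ has a spectrum $\Gamma+n\Z$ with $\Gamma\subseteq[0,n)$ and $|\Gamma|=n$, then $\Omega$ tiles $\R$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:almost}
Fix $s\ge2$. Among the integers $n\le x$ that are products of exactly $s$ primes, the proportion not covered by Theorem~\ref{mainthm} is $O_s(1/\log\log x)$.
\end{corollary}

We do not settle the conjecture in dimension one. The primes $p_i$ must be simple factors of $n$ and must grow quickly, so that small cardinalities such as $15$ and $30$ are not covered. Our theorems therefore complement the results on special $N$ and do not contain them.

The idea is as follows. Let $(A,B)$ be a spectral pair of size $n$, and let $q^e$ be the exact power of a prime $q$ in $N$. We show that $n$ divides $|X||Y|$ whenever $X$ is a residue class of $A$ modulo $q^t$ and $Y$ is a residue class of $B$ modulo $q^{e-t}$. If $n=kp$, then the prime $p$ has to pass from $|X|$ to $|Y|$ as $t$ increases. At the value of $t$ where this happens there are at most $2k$ pairs of classes, however large $e$ is. So the primes other than $p$ can account for only a bounded part of the rank of the character matrix, and this forces the prime $p$ to act in the standard way.

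Our starting point is the block decomposition of Gram matrices used by Tan and Zhang \cite{TZ26} to delete an odd prime that divides $N$ exactly once and does not divide $n$. Proposition~\ref{prop:three} extends that decomposition to all exponents and to primes dividing $n$, and determines the eigenvalues of the diagonal blocks. Orthogonal projections are also used to restrict the sizes of residue classes by Song and Wang \cite{SW26}, in groups with two prime factors.

Section~\ref{section2} contains the definitions and the known results that we need. In Section~\ref{section3} we study a spectral pair at one prime. The theorems and corollaries are proved in Section~\ref{section4}.

\section{Preliminaries}\label{section2}
Write $\zeta_N=e^{2\pi i/N}$.

\begin{definition}
Let $A,B\subseteq\Z_N$ with $|A|=|B|=n\ge1$. We call $(A,B)$ a \emph{spectral pair} if the matrix
\[n^{-1/2}\bigl(\zeta_N^{ab}\bigr)_{a\in A,\,b\in B}\]
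is unitary. Then $A$ is \emph{spectral} and $B$ is a \emph{spectrum} of $A$.
\end{definition}

It is enough to check that the rows are orthogonal, that is, $\sum_{b\in B}\zeta_N^{(a-a')b}=0$ for all distinct $a,a'\in A$. Transposing the matrix shows that $(B,A)$ is a spectral pair whenever $(A,B)$ is. A finite set $A\subseteq\Z$ is spectral if there is a set $\Lambda\subseteq\R$ with $|\Lambda|=|A|$ such that the matrix $(e^{2\pi ia\lambda})$ has orthogonal rows.

\begin{definition}
For subsets $A,T,S$ of an abelian group, we write $A\oplus T=S$ if $(a,t)\mapsto a+t$ is a bijection from $A\times T$ to $S$. If $S$ is the whole group, then $A$ \emph{tiles} the group and $T$ is a \emph{tiling complement} of $A$.
\end{definition}

For $d\mid N$, a \emph{class of $A$ modulo $d$} is a nonempty set of the form $\{a\in A:a\equiv x\pmod d\}$. The next lemma is standard.

\begin{lemma}\label{lem:coeff}
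Let $q$ be a prime not dividing $M$, and let $\theta$ be a primitive $q^m$-th root of unity, $m\ge1$. Suppose that $c_y\in\Q(\zeta_M)$ for $y\in\Z_{q^m}$ and that $\sum_yc_y\theta^y=0$. Then $c_y$ depends only on $y$ modulo $q^{m-1}$.
\end{lemma}
\begin{proof}
The minimal polynomial of $\theta$ over $\Q(\zeta_M)$ is $\sum_{j=0}^{q-1}x^{jq^{m-1}}$. It divides $\sum_{0\le y<q^m}c_yx^y$, and the quotient has degree less than $q^{m-1}$. Now compare coefficients.
\end{proof}

\begin{lemma}\label{lem:subgroup}
Let $q\mid N$ be a prime, and let $B\subseteq\Z_N$ with $|B|=n$ be a spectrum of some subset of $q\Z_N$. Then the image of $B$ in $\Z_{N/q}$ is a spectral set with $n$ elements. If $U(n,N/q)$ holds, then there is $T\subseteq q\Z_N$ such that $A\oplus T=q\Z_N$ for every $A\subseteq q\Z_N$ with spectrum $B$.
\end{lemma}
\begin{proof}
Identify $\Z_{N/q}$ with $q\Z_N$ by $a\mapsto qa$. Since $\zeta_N^{(qa)b}=\zeta_{N/q}^{ab}$, the matrix of $(A,B)$ is also the matrix of $A$ and $B\bmod N/q$ in $\Z_{N/q}$. Its columns are distinct, so the reduction is injective on $B$. Both assertions follow.
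\end{proof}

We use the two-prime theorem in the following form.

\begin{lemma}[\cite{FK26,SW26}]\label{lem:two}
If $\omega(N)\le2$, then $U(n,N)$ holds for all $n$.
\end{lemma}
\begin{proof}
A \emph{pd-tiling complement} of $A$ is a function $h\ge0$ on $\Z_N$ with $h(0)=1$, $\widehat h\ge0$ and $1_A*h=1$. When $\omega(N)\le2$, Fan and Kiss prove that a set with a pd-tiling complement is a tile \cite[Theorem 1.2]{FK26}. They also prove that tiles with a common pd-tiling complement have a common tiling complement \cite[Lemma 3.1]{FK26}. By Parseval's identity,
\[h(x)=\frac1{n^2}\Bigl|\sum_{b\in B}\zeta_N^{xb}\Bigr|^2\]
is a pd-tiling complement of every set with spectrum $B$.
\end{proof}

Lemma~\ref{lem:two} is needed only for the initial cardinality $n_0$. The proof of Theorem~\ref{stepthm} does not use it.

\section{Technical tools}\label{section3}
In this section $(A,B)$ is a spectral pair of size $n$ in $\Z_N$, and $N=q^eM$, where $q$ is a prime not dividing $M$. Write $\zeta_N=\xi\eta$, where $\xi$ has order $q^e$ and $\eta$ has order $M$. For $e\ge1$, let $\rho=\xi^{q^{e-1}}$, a primitive $q$-th root of unity.

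We work with operators on $\C^A$. For $X\subseteq A$, let $E_X$ be the projection onto the coordinates in $X$. For $Y\subseteq B$, let
\[F_Y(a,a')=\frac1n\sum_{b\in Y}\zeta_N^{(a-a')b}\qquad(a,a'\in A).\]
This is the orthogonal projection onto the span of the columns indexed by $Y$. Thus $F_Y$ has rank $|Y|$, disjoint sets give mutually orthogonal projections, and $F_B=I$. All diagonal entries of $F_Y$ equal $|Y|/n$, so
\begin{equation}\label{eq:trace}
\tr(E_XF_YE_X)=\frac{|X||Y|}{n}.
\end{equation}

Let $1\le\ell\le e$. Let $X$ be a class of $A$ modulo $q^{\ell-1}$ and $Y$ a class of $B$ modulo $q^{e-\ell}$, with integer representatives $x$ and $y$. For $i,j\in\Z_q$, define their \emph{children}
\begin{align*}
X_i&=\{a\in X:\ a\equiv x+iq^{\ell-1}\pmod{q^{\ell}}\},\\
Y_j&=\{b\in Y:\ b\equiv y+jq^{e-\ell}\pmod{q^{e-\ell+1}}\}.
\end{align*}
Some children may be empty.

\begin{lemma}\label{lem:phase}
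If $a\in X_i$ and $a'\in X_{i'}$ with $i\ne i'$, then
\[F_{Y_j}(a,a')=\rho^{(i-i')j}F_{Y_0}(a,a')\qquad(j\in\Z_q).\]
In particular, $F_Y(a,a')=0$.
\end{lemma}
\begin{proof}
The number $\theta=\xi^{a-a'}$ is a primitive $q^{e-\ell+1}$-th root of unity, and $\theta^{q^{e-\ell}}=\rho^{i-i'}$. For $z\in\Z_{q^{e-\ell+1}}$, let $c_z$ be the sum of $\eta^{(a-a')b}$ over the elements $b\in B$ congruent to $z$. Orthogonality of the rows $a$ and $a'$ says that $\sum_zc_z\theta^z=0$. By Lemma~\ref{lem:coeff}, $c_z$ depends only on $z$ modulo $q^{e-\ell}$. Hence
\[nF_{Y_j}(a,a')=c_y\theta^{y+jq^{e-\ell}}=c_y\theta^y\rho^{(i-i')j}.\]
Summing over $j$ gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:commute}
Let $0\le t\le e$, let $X$ be a class of $A$ modulo $q^t$, and let $Y$ be a class of $B$ modulo $q^{e-t}$. Then $E_X$ commutes with $F_Y$, and $n$ divides $|X||Y|$.
\end{lemma}
\begin{proof}
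Suppose that $a\not\equiv a'\pmod{q^t}$, and let $q^{\ell-1}$ be the exact power of $q$ in $a-a'$. Then $\ell\le t$, so $Y$ is a disjoint union of classes modulo $q^{e-\ell}$. Lemma~\ref{lem:phase} gives $F_Y(a,a')=0$. Therefore $E_X$ and $F_Y$ commute. Their product is a projection, and its trace \eqref{eq:trace} is an integer.
\end{proof}

If we refine both classes by one more step, the projections need not commute. For odd $q$, the next result shows that only one new eigenvalue can appear.

\begin{proposition}\label{prop:three}
Let $q$ be odd and let $1\le\ell\le e$. Let $X$ be a class of $A$ modulo $q^{\ell-1}$ and $Y$ a class of $B$ modulo $q^{e-\ell}$. Then all eigenvalues of $E_{X_i}F_{Y_j}E_{X_i}$ belong to $\{0,1/q,1\}$, and the multiplicity $w$ of $1/q$ does not depend on $i$ or $j$. If $c_{ij}$ is the multiplicity of the eigenvalue $1$, then
\begin{equation}\label{eq:main}
\frac{|X_i||Y_j|}{n}=\frac wq+c_{ij}\qquad\text{and}\qquad w\le|Y_j|\qquad(i,j\in\Z_q).
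\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item[(a)] If $w=0$, then $F_{Y_j}(a,a')=0$ for all $j$ whenever $a\in X_i$, $a'\in X_{i'}$ and $i\ne i'$.
\item[(b)] If all the $c_{ij}$ are zero, then $E_{X_i}F_{Y_j}E_{X_i}$ does not depend on $j$.
\item[(c)] If $w>0$, then $q\mid n$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:commute} with $t=\ell-1$, the operators $P_j=E_XF_{Y_j}$ are mutually orthogonal projections on $\C^X$. With respect to $\C^X=\bigoplus_i\C^{X_i}$, write
\[P_j=D_j+R_j,\]
where $D_j$ is block diagonal and the diagonal blocks of $R_j$ vanish. Then $0\le D_j\le I$. By Lemma~\ref{lem:phase}, the $(i,i')$ block of $R_j$ is $\rho^{(i-i')j}$ times that of $R_0$. This has two consequences. First, $\sum_jR_j=0$, so
\[S=\sum_jD_j=\sum_jP_j\]
is a projection. Second, the block diagonal part $C$ of $R_j^2$ does not depend on $j$. The block diagonal part of the identity $P_j^2=P_j$ reads
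\begin{equation}\label{eq:C}
D_j-D_j^2=C\qquad(j\in\Z_q).
\end{equation}
In particular, $0\le C\le\frac14I$, and $C$ commutes with every $D_j$.

Let $V$ be an eigenspace of $C$ with a nonzero eigenvalue, written as $\lambda(1-\lambda)$ with $0<\lambda\le\frac12$. The space $V$ is invariant under every $D_j$. By \eqref{eq:C}, the eigenvalues of $D_j$ on $V$ lie in $\{\lambda,1-\lambda\}$, so $D_j\ge\lambda I$ on $V$. Hence the projection $S$ is positive definite on $V$, and it is the identity there. If $D_jv=(1-\lambda)v$ for a unit vector $v\in V$, then
\[1=\langle Sv,v\rangle\ge(1-\lambda)+(q-1)\lambda>1,\]
because $q\ge3$. This is impossible. So $D_j=\lambda I$ on $V$ for every $j$, and $\lambda=1/q$.

Let $Z$ be the orthogonal projection onto the range of $C$. It is block diagonal. We have just seen that $D_j=\frac1qI$ on the range of $Z$, and \eqref{eq:C} shows that $D_j$ is a projection on its kernel. Thus
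\begin{equation}\label{eq:D}
D_j=\tfrac1qZ+\Pi_j,
\end{equation}
where $\Pi_j$ is a block diagonal projection and $\Pi_jZ=0$. This proves the claim about the eigenvalues. The multiplicity of $1/q$ in the $i$-th block is $\rank(E_{X_i}Z)$, which does not depend on $j$.

If $v\in\C^{X_i}$ lies in the kernel of $C$, then $\|R_jv\|^2=\langle Cv,v\rangle=0$. Since $C$ is block diagonal and $R_j$ is Hermitian, it follows that
\begin{equation}\label{eq:R}
R_j=ZR_jZ.
\end{equation}
So $Z$ commutes with $P_0$, and $W=P_0Z=\frac1qZ+R_0$ is a projection. Its rank is $w:=\frac1q\tr Z$. Since $E_{X_i}WE_{X_i}=\frac1qE_{X_i}Z$, we have $\rank(E_{X_i}Z)\le w$ for each $i$. These $q$ ranks add up to $\tr Z=qw$, so they all equal $w$.

The equality in \eqref{eq:main} now follows from \eqref{eq:trace}, and the inequality follows from $\rank F_{Y_j}=|Y_j|$. If $w=0$, then $Z=0$, and \eqref{eq:R} gives (a). If all the $c_{ij}$ vanish, then every $\Pi_j$ is zero, and \eqref{eq:D} gives (b). Finally, the entries of $nE_{X_i}F_{Y_j}E_{X_i}$ are algebraic integers. If $w>0$, then its eigenvalue $n/q$ is an algebraic integer, which proves (c).
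\end{proof}

Suppose that $q$ is odd and $e\ge1$, and consider the case $\ell=1$. Then $X=A$, with children
\[A_i=\{a\in A:\ a\equiv i\pmod q\}.\]
The sets $Y$ are the classes of $B$ modulo $q^{e-1}$, and we choose their representatives in $[0,q^{e-1})$. Write $w(Y)$ and $c_{ij}(Y)$ for the integers in \eqref{eq:main}. We say that $(A,B)$ has \emph{type $0$ at $q$} if $w(Y)=0$ for all $Y$, and \emph{type $1$ at $q$} if $c_{ij}(Y)=0$ for all $Y,i,j$. In either case we can pass to a smaller group.

\begin{lemma}\label{lem:reduce}
Let $q\mid N$ be an odd prime, and let $B\subseteq\Z_N$ be a spectral set with $n$ elements.
\begin{enumerate}
\item[(1)] Suppose that every spectral pair $(A,B)$ has type $0$ at $q$. Then the image of $B$ in $\Z_{N/q}$ is a spectral set with $n$ elements. If $U(n,N/q)$ holds, then the sets with spectrum $B$ have a common tiling complement.
\item[(2)] Suppose that every spectral pair $(A,B)$ has type $1$ at $q$. Then $q\mid n$. If $U(n/q,N/q)$ holds, then the sets with spectrum $B$ have a common tiling complement.
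\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $K=M\Z_N$ be the subgroup of order $q^e$. Given a spectral pair $(A,B)$, choose any elements $t_i\in K$ with $t_i\equiv i\pmod q$, and put
\[A'=\bigcup_i(A_i-t_i)\subseteq q\Z_N.\]
Let $a\in A_i$ and $a'\in A_{i'}$ with $i\ne i'$. By Proposition~\ref{prop:three}(a), the sum of $\zeta_N^{(a-a')b}$ over each class of $B$ modulo $q^e$ is zero. The factor $\zeta_N^{(t_{i'}-t_i)b}$ is constant on each of these classes. Hence the rows indexed by $a-t_i$ and $a'-t_{i'}$ are orthogonal, and in particular $a-t_i\ne a'-t_{i'}$. Differences within one $A_i$ are unchanged. Thus $(A',B)$ is a spectral pair, and the first assertion follows from Lemma~\ref{lem:subgroup}.

Assume $U(n,N/q)$. Lemma~\ref{lem:subgroup} gives a set $T'$, depending only on $B$, such that $A'\oplus T'=q\Z_N$ for all choices of $A$ and of the $t_i$. So the sets $G_i=A_i-t_i+T'$ partition $q\Z_N$. We may change one $t_i$ by any element of $qK$ and keep the others fixed. It follows that $G_i+qK=G_i$. Let $D=\{0,M,\dots,(q-1)M\}$, a set of representatives of $K/qK$. Then
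\[A_i+T'+D=G_i+t_i+D=G_i+K,\]
and so $A+T'+D=q\Z_N+K=\Z_N$. As $|T'+D|\le q|T'|=N/n$, the set $T'+D$ is a tiling complement of $A$. It depends only on $B$.

(2) Let $B'$ be the union of the children $Y_0$, where $Y$ runs over the classes of $B$ modulo $q^{e-1}$. For $a,a'\in A_i$, Proposition~\ref{prop:three}(b) gives
\[F_{B'}(a,a')=\sum_YF_{Y_0}(a,a')=\frac1q\sum_YF_Y(a,a')=\frac1q\,\delta_{a,a'}.\]
Taking $a=a'$ shows that $|B'|=n/q$. The rows indexed by $A_i$ are orthogonal on $B'$, so $|A_i|\le n/q$. These $q$ cardinalities add up to $n$, and hence they all equal $n/q$. Therefore $(A_i-i,B')$ is a spectral pair for each $i$, and $A_i-i\subseteq q\Z_N$. If $U(n/q,N/q)$ holds, Lemma~\ref{lem:subgroup} gives a set $T'$, depending only on $B'$, with $(A_i-i)\oplus T'=q\Z_N$ for all $i$. Then $A\oplus T'=\Z_N$.
\end{proof}

Proposition~\ref{prop:three}(c) and Lemma~\ref{lem:reduce}(1) give the following corollary. For $e=1$ it is essentially the elimination theorem of \cite{TZ26}.

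\begin{corollary}\label{cor:delete}
Let $q\mid N$ be an odd prime with $q\nmid n$. Then every spectral set of size $n$ in $\Z_N$ maps injectively onto a spectral set in $\Z_{N/q}$, and $U(n,N/q)$ implies $U(n,N)$.
\end{corollary}

\section{Proof of Theorem~\ref{mainthm}}\label{section4}
We first prove two lemmas about a spectral pair $(A,B)$ of size $n=kp$ in $\Z_N$, where $p$ is a prime not dividing $k$. Let $r_A(d)$ and $r_B(d)$ be the numbers of classes of $A$ and of $B$ modulo $d$.

\begin{lemma}\label{lem:window}
Let $q\ne p$ be a prime, and let $q^e$ be the exact power of $q$ in $N$. Then there is $t\in[0,e]$ such that
\[r_A(q^t)\,r_B(q^{e-t})\le
\begin{cases}k&\text{if $q$ is odd},\\ 2k&\text{if $q=2$}.\end{cases}\]
\end{lemma}
\begin{proof}
Let $t\le e$ be the largest integer such that every class of $A$ modulo $q^t$ has size divisible by $p$. It exists because $p$ divides $|A|$. If $t=e$, then $r_A(q^e)\le k$ and $r_B(1)=1$, and we are done.

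Suppose that $t<e$, and choose a class $X'$ of $A$ modulo $q^{t+1}$ with $p\nmid|X'|$. Put $u=e-t$ if $q$ is odd, and $u=e-t-1$ if $q=2$. Let $Y$ be any class of $B$ modulo $q^u$. Then $n$ divides $q|X'||Y|$. For odd $q$ this is \eqref{eq:main} with $\ell=t+1$, and for $q=2$ it follows from Lemma~\ref{lem:commute}. Hence $p$ divides $|Y|$.

Now let $X$ be any class of $A$ modulo $q^t$. Both $|X|$ and $|Y|$ are divisible by $p$. Also $n$ divides $|X||Y|$ by Lemma~\ref{lem:commute}, because $Y$ is a disjoint union of classes modulo $q^{e-t}$. Since $p\nmid k$, the product $|X||Y|$ is a positive multiple of $kp^2=np$. Summing over $X$ and $Y$ gives
\[n^2\ge r_A(q^t)\,r_B(q^u)\,np,\]
so $r_A(q^t)r_B(q^u)\le k$. This is the claim for odd $q$. For $q=2$, note in addition that $r_B(2^{u+1})\le2r_B(2^u)$.
\end{proof}

\begin{lemma}\label{lem:size}
Suppose that $N=p^fM$, where $f\ge0$, $p\nmid M$ and every prime divisor of $M$ divides $2k$. Let $0\le t\le f$, let $X$ be a class of $A$ modulo $p^t$, and let $Y$ be a class of $B$ modulo $p^{f-t}$. Then
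\[|X||Y|\le L(k)\,n.\]
\end{lemma}
\begin{proof}
For each prime $q\mid M$, let $t_q$ be given by Lemma~\ref{lem:window}, and put $d=\prod_qq^{t_q}$. By the Chinese remainder theorem,
\[r_A(d)\,r_B(M/d)\le2k^{\omega(2k)}=L(k).\]
So $X\times Y$ is a union of at most $L(k)$ rectangles $X'\times Y'$, where $X'$ is a class of $A$ modulo $p^td$ and $Y'$ is a class of $B$ modulo $N/(p^td)$.

Fix such a rectangle and a point $(a_0,b_0)$ in it. For $a\in X'$ and $b\in Y'$ we have $(a-a_0)(b-b_0)=0$ in $\Z_N$, and so
\[\zeta_N^{ab}=\zeta_N^{ab_0}\,\zeta_N^{a_0(b-b_0)}.\]
The submatrix $(\zeta_N^{ab})_{a\in X',\,b\in Y'}$ therefore has rank one, and its entries have modulus one. Its operator norm is $\sqrt{|X'||Y'|}$. The whole matrix has norm $\sqrt n$, so $|X'||Y'|\le n$. Summing over the rectangles proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stepthm}]
Put $n=kp$ and $L=L(k)$. Since $p>L\ge2k$, the prime $p$ is odd and does not divide $k$. We prove both parts by induction on $N$. The hypothesis of (2) passes to the divisors of $N$. If $\Z_N$ has no spectral set of size $n$, there is nothing to prove. Otherwise fix such a set $B$. We shall prove (1) for $B$, and under the hypothesis of (2) we shall find a common tiling complement for the sets with spectrum $B$.

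If $N$ has an odd prime divisor that does not divide $n$, then both statements follow from Corollary~\ref{cor:delete} and the induction hypothesis. So we may assume that $N=p^fM$ as in Lemma~\ref{lem:size}. If $f=0$, that lemma gives $n^2\le Ln$, which contradicts $n\ge p>L$. Hence $f\ge1$.

Let $A$ be any set with spectrum $B$. We use the notation introduced before Lemma~\ref{lem:reduce}, with $p$ in place of $q$. Thus $Y$ denotes a class of $B$ modulo $p^{f-1}$, and $Y_j$ denotes one of its children. Lemma~\ref{lem:size} with $t=0$ and with $t=1$ gives
\begin{equation}\label{eq:bounds}
|Y_j|\le L<p\qquad\text{and}\qquad\frac{|A_i||Y|}{n}\le L<p.
\end{equation}
Equation \eqref{eq:main} reads
\begin{equation}\label{eq:atp}
|A_i||Y_j|=k\,w(Y)+n\,c_{ij}(Y).
\end{equation}
Call $B$ \emph{balanced} if $|Y_0|=\cdots=|Y_{p-1}|$ for every $Y$. This property does not involve $A$.

\medskip
\textbf{Case 1: $B$ is balanced.}

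By \eqref{eq:atp}, the integer $c_{ij}(Y)$ does not depend on $j$. Summing \eqref{eq:atp} over $j$ and using \eqref{eq:bounds}, we obtain
\[w(Y)+p\,c_{ij}(Y)=\frac{|A_i||Y|}{n}<p.\]
So $c_{ij}(Y)=0$ for all $Y,i,j$. Every spectral pair $(A,B)$ therefore has type $1$ at $p$. If $U(k,N/p)$ holds, Lemma~\ref{lem:reduce}(2) gives a common tiling complement. Moreover, $\sum_{b\in B}\zeta_{p^f}^b=0$ because $B$ is balanced, and this is (1).

\medskip
\textbf{Case 2: $B$ is not balanced.}

We claim that $(A,B)$ has type $0$ at $p$. Suppose instead that $w(Y^*)>0$ for some class $Y^*$. By \eqref{eq:main} and \eqref{eq:bounds}, we have $w(Y^*)\le|Y_0^*|<p$. Then \eqref{eq:atp} gives
\[|A_0||Y_0^*|\equiv k\,w(Y^*)\not\equiv0\pmod p,\]
so $p\nmid|A_0|$. Now let $Y$ be an arbitrary class. By \eqref{eq:atp}, the residue of $|A_0||Y_j|$ modulo $p$ does not depend on $j$. Hence the numbers $|Y_j|$ are congruent modulo $p$. They are all less than $p$, so they are equal. Thus $B$ is balanced, a contradiction.

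So every spectral pair $(A,B)$ has type $0$ at $p$. By Lemma~\ref{lem:reduce}(1), the image of $B$ in $\Z_{N/p}$ is a spectral set of size $n$, and (1) follows by induction. Under the hypothesis of (2), the induction also gives $U(n,N/p)$. Lemma~\ref{lem:reduce}(1) then gives a common tiling complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We prove the stronger statement that $U(n,N)$ holds for all $N$. By Corollary~\ref{cor:delete}, it suffices to check $U(n_0,N)$ when $N$ has no prime divisors other than $2$ and $q$. This is Lemma~\ref{lem:two}. Now apply Theorem~\ref{stepthm}(2) with $p=p_1,\dots,p_s$ in turn.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
Fu and Song \cite[Theorem 1.2]{FS26} prove that if a spectrum of a finite subset of $\Z$ contains $0$, then it consists of rational numbers.

(1) After a translation, a spectrum of $A$ has the form $\frac1NB$ with $B\subseteq\Z$. The rows and the columns of the matrix $(\zeta_N^{ab})$ are orthogonal, so $A$ and $B$ reduce injectively to a spectral pair in $\Z_N$. By Theorem~\ref{mainthm}, the image of $A$ has a tiling complement $T$. Then $A\oplus(T+N\Z)=\Z$.

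(2) We may translate the spectrum and assume that $0\in\Gamma$. Dutkay and Jorgensen \cite{DJ13} show that, for almost every $x\in[0,1/n)$, the fibre
\[\Omega_x=\{j\in\Z:\ x+j/n\in\Omega\}\]
has $n$ elements and has $\frac1n\Gamma$ as a spectrum. By rationality, $\frac1n\Gamma=\frac1NB$ for some $N$ and some $B\subseteq\Z$. We proved $U(n,N)$ above, so there is one set $T$ with $\Omega_x\oplus(T+N\Z)=\Z$ for almost every $x$. Hence the translates of $\Omega$ by $\frac1n(T+N\Z)$ tile $\R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
Write $n=p_1\cdots p_s$ with $p_1\le\cdots\le p_s$. For $i<s$ we have
\[L(p_1\cdots p_i)\le2p_i^{s(s-1)}\le p_i^{s^2}.\]
So Theorem~\ref{mainthm} applies, with $n_0=p_1$, unless $p_{i+1}\le p_i^{s^2}$ for some $i$. We count the integers $n\in(\sqrt x,x]$ with this property.

Put $m=p_1\cdots p_{s-1}$. Then $m\le x^{1-1/s}$, so for each $m$ there are $O_s(x/(m\log x))$ choices of $p_s$. If $i\le s-2$, then $p_{i+1}\in[p_i,p_i^{s^2}]$. If $i=s-1$, then $p_{s-1}\in[x^{1/(2s^3)},x]$. By Mertens' theorem, the sum of the reciprocals of the primes in either interval is $O_s(1)$. The sum of $1/m$ is therefore $O_s((\log\log x)^{s-2})$, and the number of exceptions is
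\[O_s\bigl(x(\log\log x)^{s-2}/\log x\bigr).\]
By Landau's theorem, the number of all products of $s$ primes up to $x$ is asymptotic to $x(\log\log x)^{s-1}/((s-1)!\log x)$.
\end{proof}

\begin{remark}\label{rem:converse}
Suppose that $U(k,M)$ fails, and let $B\subseteq\Z_M$ witness the failure. Let $p>\max\{M,\binom Mk\}$ be a prime, and list all the sets with spectrum $B$ as $A_0,\dots,A_{p-1}$, with repetitions. Following the construction in \cite{KM06b}, put
\[A=\bigcup_i\{i\}\times A_i\subseteq\Z_p\times\Z_M\cong\Z_{pM}.\]
This set has $kp$ elements and has the spectrum $\Z_p\times B$. If it had a tiling complement $T$, then $p\nmid|T|$, and $pT$ would also be a tiling complement by Tijdeman's dilation theorem \cite[Lemma 3.1]{CM99}. But $pT\subseteq\{0\}\times\Z_M$, so $pT$ would be a common tiling complement of the sets $A_i$, which is impossible.

Together with Theorem~\ref{stepthm}, this gives a dichotomy for every $k$. Either all spectral sets of size $kp$ in cyclic groups tile for every prime $p>L(k)$, or there is a non-tiling one for every sufficiently large prime $p$. The first alternative holds exactly when $U(k,M)$ holds for all $M$.
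\end{remark}

\end{document}
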